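# The real field with a Mordell–Weil group: quantifier elimination in every dimension and decidability in rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Günaydın and Hieronymi proved a quantifier elimination theorem for the real field expanded by the rational points of an elliptic curve. We determine exactly which finite rank subgroups of real abelian varieties satisfy their theorem. For Mordell–Weil groups over $\mathbb Q$ it is equivalent to Mazur's density conjecture for the simple factors. It holds unconditionally for modular Jacobians, and for all curves of positive genus simultaneously. For elliptic curves we make the elimination algorithmic and independent of the curve, given a bound on the rank. Finally, we prove that the theory of $(\mathbb R,E(\mathbb Q))$ is decidable when $E(\mathbb Q)$ has rank at most one.

## 1. Introduction

For $\Gamma\subseteq\mathbb R^m$, let $(\mathbb R,\Gamma)$ be the ordered real field with a predicate for $\Gamma$. "Definable" allows parameters. Call a subset of $\mathbb R^s$ *special* if it has the form
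$$\{x:\ \exists g\in\Gamma^n\ (x,g)\in S\}$$
with $n\ge0$ and $S$ semialgebraic. Call it *constructible* if it is a Boolean combination of special sets. We use the same words for the corresponding formulas.

### Previous results

Let $E:y^2=x^3+ax+b$ be an elliptic curve over $\mathbb Q$, and let $\mathcal C\subseteq\mathbb R^2$ be its set of affine rational points. The main theorem of Günaydın and Hieronymi [GH, Theorem 1.1] says that every set definable in $(\mathbb R,\mathcal C)$ is constructible. They also show that definable open sets are semialgebraic. Their proof treats dense subgroups of one-dimensional groups. It is a back-and-forth argument for one group at a time, and it uses axioms that are not known to be computable in general.

Related results for subgroups of $\mathbb R^{>0}$ and of the circle are in [D1, DG, BEG, BZ]. Caulfield [Ca] treats certain subgroups of $\mathbb C^\times$, and [BH, BHK] give abstract criteria for such conclusions. To my knowledge, [GH] remains the best elimination theorem for abelian varieties, and decidability of $(\mathbb R,\mathcal C)$ has not been proved for any curve of positive rank.

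### New results

Let $A$ be a semiabelian variety over $\mathbb R$. Regard $A(\mathbb R)$ as an algebraic subset of some $\mathbb R^m$, using an affine open subset of $A$ that contains all real points. The choice is immaterial, since semialgebraic bijections preserve the notions above.

Let $\Gamma\le A(\mathbb R)$ have finite rank, meaning $\dim_{\mathbb Q}\Gamma\otimes\mathbb Q<\infty$. For a real algebraic subgroup $B\le A^n$, put $\Gamma_B=\Gamma^n\cap B(\mathbb R)$. Closures are Euclidean unless stated otherwise.

**Theorem A.** *Consider the following conditions.*

- **(i)** *For all $n$ and all algebraic subgroups $B\le A^n$, the closure of $\Gamma_B$ is semialgebraic.*
- **(ii)** *Every open set definable in $(\mathbb R,\Gamma)$ is semialgebraic.*
- **(iii)** *Every set definable in $(\mathbb R,\Gamma)$ is constructible.*

*Then (i) $\Leftrightarrow$ (ii) $\Rightarrow$ (iii). If $A(\mathbb R)$ is compact, for instance if $A$ is an abelian variety, all three are equivalent.*

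The conditions can fail even for cyclic groups. Take non-isogenous elliptic curves $E_1,E_2$ and a dense cyclic subgroup of the graph of a Lie isomorphism $E_1(\mathbb R)^0\to E_2(\mathbb R)^0$. The graph is not semialgebraic, since otherwise its Zariski closure would give an isogeny. Compactness is needed for the last assertion, because $2^{\mathbb Z}$ satisfies (iii) by [D1].

Mazur [Ma] conjectured that if $A/\mathbb Q$ is a simple abelian variety of positive rank, then the closure of $A(\mathbb Q)$ contains $A(\mathbb R)^0$.

**Corollary B.** *Let $A/\mathbb Q$ be an abelian variety.*

1. *For $\Gamma=A(\mathbb Q)$, each of (ii) and (iii) is equivalent to Mazur's conjecture for all $\mathbb Q$-simple factors of $A$.*
2. *Both hold if every simple factor, of dimension $d$ say, has rank $0$, has rank at least $d^2-d+1$, or is of $\mathrm{GL}_2$-type. This includes all products of elliptic curves and modular Jacobians $J_0(N)$, $J_1(N)$.*
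3. *Both hold for the expansion of $\mathbb R$ by all the sets $C(\mathbb Q)$ at once, where $C$ ranges over geometrically irreducible affine curves over $\mathbb Q$ of positive geometric genus. Here special formulas may use any of these predicates.*

For the next two theorems, let $E:y^2=x^3+ax+b$ be defined over the field $\mathbb R_{\rm alg}$ of real algebraic numbers, and let $\Gamma\le E(\mathbb R_{\rm alg})$ be infinite and finitely generated. As in [GH], the predicate names the affine points of $\Gamma$.

A *marking* of $\Gamma$ is a generating tuple $\gamma=(\gamma_1,\dots,\gamma_r)$ in which every torsion point of $\Gamma$ occurs. By Mazur's torsion theorem, a group $E(\mathbb Q)$ of rank at most $\rho$ has a marking of length $\rho+16$.

**Theorem C.** *There is an algorithm which, given $r$ and a parameter-free formula $\varphi(x)$, outputs a parameter-free constructible formula $\psi(x,u)$ such that*
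$$(\mathbb R,\Gamma)\models\forall x\,\big(\varphi(x)\leftrightarrow\psi(x,a,b,\gamma)\big)$$
*for every such $E$ and $\Gamma$ and every marking $\gamma$ of length $r$.*

**Theorem D.**

1. *There is an algorithm which, given $E$, a marking of a group $\Gamma$ of rank one, and a sentence, decides whether the sentence holds in $(\mathbb R,\Gamma)$. In particular, if $E/\mathbb Q$ has rank at most one, the theory of $(\mathbb R,\mathcal C)$ is decidable.*
2. *For $E/\mathbb Q$ of any rank, the theory of $(\mathbb R,\mathcal C)$ is Turing equivalent to the following problem: given $n$ and finitely many polynomial equations and inequations ($\neq$) over $\mathbb Q$, decide whether they have a solution in $\mathcal C^n$.*

We do not settle Mazur's conjecture, or decidability in rank at least two.

### Results used

Besides standard semialgebraic and algebraic geometry, the main inputs are the following.

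**(ML)** *Mordell–Lang* [Fa, Vo, Mc]. If $V\subseteq A^n$ is a closed subvariety, then $V\cap\Gamma^n$ is a finite union of cosets of groups $\Gamma_B$.

**(DP)** *David–Philippon* [DP]; see also [DNP, Theorem 1.11]. There is an explicit function $c(n,\delta,\rho)$ with the following property. Let $E/\overline{\mathbb Q}$ be any elliptic curve, and let $V\subseteq E^n$ be a closed subvariety over $\overline{\mathbb Q}$ of degree at most $\delta$. Then the intersection of $V$ with a subgroup of $E^n(\overline{\mathbb Q})$ of rank at most $\rho$ is covered by at most $c(n,\delta,\rho)$ translates of abelian subvarieties contained in $V$. Degrees refer to the Segre embedding of $E^n\subseteq(\mathbb P^2)^n$ and are summed over components.

**(FO)** *Fiberwise openness* [D2, Chapter 6, §2]. If $O\subseteq\mathbb R^p\times\mathbb R^s$ is semialgebraic with open fibers, there is a finite semialgebraic partition $(H_j)$ of $\mathbb R^p$ such that $O\cap(H_j\times\mathbb R^s)$ is open in $H_j\times\mathbb R^s$ for each $j$.

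**(H)** *Heights* [Si]. Let $P$ be a non-torsion algebraic point of $E$. Write $\mathsf x$ for the first coordinate and $h$ for the logarithmic Weil height. There are $\kappa>0$ and a constant $C_E$, computable from $E$, such that $|h(\mathsf x(jP))-\kappa j^2|\le C_E$ for all $j\neq0$.

## 2. Families of subsets of $\Gamma^n$

Subscripts denote fibers. Special sets are closed under finite unions, finite intersections, projections and semialgebraic preimages.

The group $\Gamma$ is countable. If $\Delta\le\Gamma^n$ and $e\geq1$, then $\Delta/e\Delta$ is finite. Indeed, every finitely generated $F\le\Delta$ satisfies $|F/eF|\le e^{\operatorname{rank}\Delta}\,|A^n[e]|$.

The first lemma is a case of automatic uniformity; compare [Sc].

**Lemma 2.1.** *Let $f(x,g)$ be a real polynomial on $\mathbb R^s\times\mathbb R^{mn}$. There are $M\in\mathbb N$ and a finite set $\mathcal B$ of connected algebraic subgroups $B\le A^n$, each with $\Gamma_B$ Zariski dense in $B$, such that every set*
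$$Z_x=\{g\in\Gamma^n:f(x,g)=0\}$$
*is a union of at most $M$ cosets of groups $\Gamma_B$ with $B\in\mathcal B$.*

*Proof.* Let $v(g)\in\mathbb R^d$ be the vector of monomials in $g$ occurring in $f$, so that $f(x,g)$ is linear in $v(g)$. Given $x$, choose $g_1,\dots,g_j\in Z_x$ whose images under $v$ form a basis of the span of $v(Z_x)$. Then $Z_x$ consists of those $g\in\Gamma^n$ for which $v(g_1),\dots,v(g_j),v(g)$ are linearly dependent.

Thus $Z_x$ is a fiber of $V_j\cap\Gamma^{n(j+1)}$, where $V_0,\dots,V_d$ are fixed algebraic sets. Apply (ML) to these sets. A fiber of a coset of $\Gamma_{B'}$ is empty or a coset of $\Gamma_B$, where $B=\{g:(0,g)\in B'\}$. Finally, replace each $B$ by the identity component of the Zariski closure of $\Gamma_B$. This replaces $\Gamma_B$ by a subgroup of finite index. ∎

**Lemma 2.2.** *Let $S\subseteq\mathbb R^s\times\mathbb R^{mn}$ be semialgebraic. There are $M$ and finitely many triples $(B_i,W_i,U_i)$, with $B_i\le A^n$ algebraic, $W_i,U_i$ semialgebraic and $U_i$ open, such that for every $x$,*
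$$S_x\cap\Gamma^n=\bigcup_i\,(W_{i,x}\cap U_{i,x}\cap\Gamma^n),$$
*and $W_{i,x}\cap\Gamma^n$ is a union of at most $M$ cosets of $\Gamma_{B_i}$.*

*Proof.* We may assume $S=V\cap U$, where $V=\{f=0\}$ and $U$ is open and semialgebraic. Take $\mathcal B$ and $M$ from Lemma 2.1. For $B\in\mathcal B$, let $W^B$ be the set of $(x,g)\in\mathbb R^s\times A(\mathbb R)^n$ such that $B$ is maximal in $\mathcal B$ subject to $g+B(\mathbb R)\subseteq V_x$. This set is semialgebraic and its fibers are $B(\mathbb R)$-invariant. The union of the sets $W^B_x\cap\Gamma^n$ is $Z_x$.

Write $Z_x=\bigcup_l(c_l+\Gamma_{B_l})$ as in Lemma 2.1. By Zariski density, $c_l+B_l(\mathbb R)\subseteq V_x$. If $g\in W^B_x\cap\Gamma^n$, density and irreducibility give $g+B\subseteq c_l+B_l$ for some $l$. Maximality forces $B=B_l$. Hence $g+\Gamma_B$ is one of the at most $M$ listed cosets. ∎

We also need a local form of B. H. Neumann's covering lemma.

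**Lemma 2.3.** *Let $\Delta$ be a dense subgroup of an abelian Lie group $H$ with finitely many components. No nonempty open subset of $\Delta$ is covered by finitely many cosets of subgroups of infinite index in $\Delta$.*

*Proof.* We first show that if $\Lambda\le\Delta$ has infinite index, then every nonempty open subset of $\Delta$ has infinite image in $\Delta/\Lambda$. Otherwise, choose a neighborhood $U$ of $0$ whose image $F$ is finite and as small as possible. A neighborhood $U'$ of $0$ with $U'-U'\subseteq U$ has the same image, so $F$ is a group. Its preimage is an open, hence closed, subgroup of $\Delta$. By density, the closure of this preimage in $H$ is open, so the preimage contains $\Delta\cap H^0$. Thus $\Lambda$ has finite index, a contradiction.

Now suppose a nonempty open set $U\subseteq\Delta$ is covered by finitely many cosets of infinite index subgroups $\Lambda_1,\dots,\Lambda_k$, with $k$ minimal. We may assume $U$ is relatively compact in $H$. By the first paragraph, some $c\in U$ lies in none of the $\Lambda_k$-cosets used. So for some neighborhood $N$ of $0$ in $H$, the set $c+(\Lambda_k\cap N)$ is covered by finitely many cosets of $\Lambda_1,\dots,\Lambda_{k-1}$.

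By total boundedness, the intersection of $U$ with any $\Lambda_k$-coset is covered by finitely many $\Delta$-translates of $\Lambda_k\cap N$. Hence $\Lambda_k$ can be eliminated from the covering, contradicting minimality. ∎

## 3. Quantifier elimination

In this section we assume (i) and prove (iii).

Call a set *weakly special* if it is a finite union of sets
$$\{x:\ \exists z\in\Gamma^N\setminus(\Lambda_1\cup\dots\cup\Lambda_l)\ \ (x,z)\in S\},\tag{1}$$
where $S$ is semialgebraic, $l\geq0$, and the $\Lambda_i$ are subgroups of $\Gamma^N$ that are special sets. This class contains the special sets and is closed under finite unions, finite intersections and projections.

**Lemma 3.1.** *Let $Y\subseteq\mathbb R^s\times\Gamma^n$ be special. There is a finite partition of $\mathbb R^s$ into constructible sets $\Pi$, and for each $\Pi$ a weakly special set $Y'$, such that*
$$(\Pi\times\Gamma^n)\setminus Y=(\Pi\times\Gamma^n)\cap Y'.$$

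*Proof.* Write $Y_x=\pi(S_x\cap\Gamma^{n+k})$, where $S$ is semialgebraic and $\pi:A^{n+k}\to A^n$ is the projection. Apply Lemma 2.2 to $S$.

Let $m_i(x)\le M$ be the number of cosets in $W_{i,x}\cap\Gamma^{n+k}$. The condition $m_i(x)\geq j$ is special, since it asserts the existence of $j$ points of this set that are pairwise incongruent modulo $B_i$. Partition $\mathbb R^s$ according to the values of all the $m_i$, and fix a part $\Pi$.

Repeat the $i$-th triple $m_i$ times and renumber the resulting triples $1,\dots,l$. Call $(c_1,\dots,c_l)$ a *list for $x$* if $c_i\in W_{i,x}\cap\Gamma^{n+k}$ for all $i$, and entries belonging to copies of the same triple are incongruent modulo its group. This is a special condition on $(x,c)$. Every $x\in\Pi$ has a list, and every list for $x\in\Pi$ satisfies
$$S_x\cap\Gamma^{n+k}=\bigcup_{i=1}^l\,(c_i+\Gamma_{B_i})\cap U_{i,x}.$$

Put $K_i=\Gamma_{B_i}\cap\ker\pi$. By (i), $\overline{K_i}$ is semialgebraic. The fiber of $c_i+\Gamma_{B_i}$ over $g\in\Gamma^n$ is empty or a coset $w+K_i$. Such a coset misses the open set $U_{i,x}$ exactly when its closure does.

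Hence, for $x\in\Pi$ and $g\in\Gamma^n$, we have $g\notin Y_x$ if and only if there is a list $c$ for $x$ such that each $i$ satisfies one of the following:

- $g-\pi(c_i)\notin\pi(\Gamma_{B_i})$;
- some $w\in\Gamma^{n+k}$ satisfies $\pi(w)=g$, $w-c_i\in B_i$ and $(w+\overline{K_i})\cap U_{i,x}=\emptyset$.

The first condition says that $(g,c_i)$ avoids a fixed special subgroup. The second is special. So the whole condition is weakly special. ∎

**Lemma 3.2.** *The set (1) is constructible. Moreover, for each $x$ the set $(S_x\cap\Gamma^N)\setminus\bigcup_i\Lambda_i$ has semialgebraic closure.*

*Proof.* By Lemma 2.2 we may assume $S=W\cap U$, where $U$ is open and each $W_x\cap\Gamma^N$ is a union of at most $M$ cosets of $\Delta=\Gamma_B$. Let
$$I=\{i:[\Delta:\Delta\cap\Lambda_i]<\infty\},\qquad\Lambda=\bigcup_{i\in I}\Lambda_i.$$
Choose $e\ge1$ with $e\Delta\subseteq\Lambda_i$ for all $i\in I$. The group $\overline{e\Delta}$ has finite index in $\overline\Delta$. It is therefore a union of components of $\overline\Delta$, and so is semialgebraic.

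The set $(S_x\cap\Gamma^N)\setminus\Lambda$ is a finite union of sets $(c+e\Delta)\cap U_x$. Each is dense in the semialgebraic set $(c+\overline{e\Delta})\cap U_x$. For $i\notin I$, the intersection $\Lambda_i\cap(c+e\Delta)$ is empty or a coset of a subgroup of infinite index in $e\Delta$. By Lemma 2.3,
$$(S_x\cap\Gamma^N)\setminus\bigcup_{i=1}^l\Lambda_i\quad\text{is dense in}\quad(S_x\cap\Gamma^N)\setminus\Lambda .$$
This proves the second assertion.

It also shows that $x$ belongs to (1) exactly when $\mu(x)>\nu(x)$. Here $\mu(x)$ and $\nu(x)$ count the cosets of $e\Delta$ meeting $S_x\cap\Gamma^N$ and $S_x\cap\Lambda$, respectively. Both numbers are at most $M[\Delta:e\Delta]$.

The set $\Gamma^N\setminus e\Delta$ is special, being the union of $\Gamma^N\setminus B$ and finitely many cosets of $e\Delta$. Hence the conditions $\mu(x)\ge j$ and $\nu(x)\ge j$ are special, and $\mu(x)>\nu(x)$ is a finite Boolean combination of them. ∎

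**Proposition 3.3.** *The projection to $\mathbb R^s$ of a constructible subset of $\mathbb R^s\times\Gamma^n$ is constructible.*

*Proof.* It suffices to project $X\setminus Y$, where $X,Y\subseteq\mathbb R^s\times\Gamma^n$ are special. Over each part $\Pi$ of Lemma 3.1, this projection agrees with that of $X\cap Y'$. The latter is weakly special, hence constructible by Lemma 3.2. ∎

To handle real quantifiers we need to control unions of open sets. If $O$ and $(H_j)$ are as in (FO), then for every $D\subseteq\mathbb R^p$,
$$\bigcup_{z\in D}O_z=\bigcup_j\ \bigcup\big\{O_z:\ z\in H_j\cap\overline{D\cap H_j}\big\}.\tag{2}$$
Indeed, if $y\in O_z$ with $z\in H_j$, then $y\in O_{z'}$ for all $z'\in H_j$ near $z$.

**Lemma 3.4.** *Let $(O_{x,g})$ be a semialgebraic family of open sets, with $g\in\mathbb R^{mn}$. There are $N$ and a semialgebraic family $(O'_{x,c})$ such that for every $x$ there is $c\in\Gamma^N$ with*
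$$\bigcup_{g\in\Gamma^n}O_{x,g}=O'_{x,c}.$$

*Proof.* Apply (2) with $D=\{x\}\times\Gamma^n$. It then suffices to show that, for semialgebraic $H$, the closure of $H_x\cap\Gamma^n$ has the form $H'_{x,c}$, where $H'$ is a fixed semialgebraic family and $c$ is a tuple from $\Gamma$.

Apply Lemma 2.2 to $H$. For $c=(c_{ij})$ with $1\le j\le M$, let $H'_{x,c}$ be the closure of the union of the sets $(c_{ij}+\overline{\Gamma_{B_i}})\cap U_{i,x}$, taken over those $(i,j)$ with $c_{ij}\in W_{i,x}$. Given $x$, choose the $c_{ij}\in\Gamma^n$ to include representatives of all cosets in $W_{i,x}\cap\Gamma^n$. ∎

**Proposition 3.5.** *The projection to $\mathbb R^s$ of a constructible set $X\subseteq\mathbb R^s\times\mathbb R$ is constructible. Consequently (iii) holds.*

*Proof.* We may assume $\Gamma$ is infinite. Since $\overline\Gamma$ is semialgebraic, some coordinate projection of $\Gamma$ is dense in an interval. So there is a semialgebraic function $q$ with $q(\Gamma)$ dense in $\mathbb R$.

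Write $X$ as a Boolean combination of special sets $X_i$, with $X_{i,x}=\bigcup_{g\in\Gamma^n}S_{i,x,g}$. Define special sets $O_i$ by
$$O_{i,x}=\bigcup_{g\in\Gamma^n}\operatorname{int}(S_{i,x,g}),$$
and let $T$ be the same Boolean combination of the $O_i$. By Lemma 3.4, each $O_{i,x}$ equals some $O'_{i,x,c}$ with $c$ a tuple from $\Gamma$. In particular, $T_x$ is semialgebraic.

By cell decomposition, there are finitely many semialgebraic functions $F_l$ such that the countable set $\Sigma_x=\bigcup_lF_l(x,\Gamma^N)$ contains all boundary points of all the sets $S_{i,x,g}$ and $O'_{i,x,c}$, for tuples $g,c$ from $\Gamma$. Outside $\Sigma_x$, the sets $X_x$ and $T_x$ agree, and $T_x$ has no boundary points. Therefore $X_x\ne\emptyset$ if and only if $X_x$ meets $\Sigma_x$ or $T_x$ contains an interval.

The first alternative is
$$\bigvee_l\exists z\in\Gamma^N\ \ (x,F_l(x,z))\in X.$$
Since $T_x$ is semialgebraic, the second is
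$$\exists g_1,g_2\in\Gamma\ \Big[q(g_1)<q(g_2)\ \wedge\ \forall g\in\Gamma\,\big(q(g_1)<q(g)<q(g_2)\to(x,q(g))\in T\big)\Big].$$
Both are constructible by Proposition 3.3. Atomic formulas define special sets, so (iii) follows by induction on formulas. ∎

## 4. Completing Theorem A and Corollary B

The implication (ii) $\Rightarrow$ (i) holds because $\overline{\Gamma_B}$ is closed and definable.

### Proof of (i) $\Rightarrow$ (ii)

We show in three steps that every definable set has semialgebraic closure.

*Step 1: definable sets $D\subseteq\Gamma^n$.* By (iii) and Lemma 3.1 with $s=0$, the set $D$ is weakly special. It is thus a finite union of projections of sets
$$(S\cap\Gamma^{n+N})\setminus\bigcup_i(\Gamma^n\times\Lambda_i).$$
These have semialgebraic closure by Lemma 3.2, and hence so do their projections.

*Step 2: sets $\bigcup_{z\in D}R_z$, with $D$ as in Step 1 and $R$ semialgebraic.* Apply (2) to the open sets $\{(y,\varepsilon):\operatorname{dist}(y,R_z)<\varepsilon\}$. By Step 1, their union over $z\in D$ is semialgebraic. A point $y$ lies in the required closure exactly when $(y,\varepsilon)$ lies in this union for all $\varepsilon>0$.

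*Step 3: the general case.* By (iii), it suffices to treat $X\setminus Y\subseteq\mathbb R^s$, where
$$X=\bigcup_{g\in\Gamma^n}S_g,\qquad Y=\bigcup_{h\in\Gamma^k}T_h$$
and $S,T$ are semialgebraic. We use induction on a bound $d$ for the dimensions of the $S_g$, starting with the case where they are all empty.

Put $O_{g,h}=\mathbb R^s\setminus\overline{S_g\setminus T_h}$, and take $O'$ from Lemma 3.4. Let $D$ be the definable set of $z=(g,c)\in\Gamma^{n+N}$ for which $O'_z=\bigcup_{h\in\Gamma^k}O_{g,h}$. It projects onto $\Gamma^n$.

For any $z=(g,c)$, put $F_z=S_g\setminus O'_z$. Let $R_z$ be the set of points of $F_z$ at which its local dimension is $d$, and put $L_z=F_z\setminus R_z$. These are semialgebraic families, and $\dim L_z<d$ for $z\in\Gamma^{n+N}$.

Let $z\in D$. Since $S_g\cap O_{g,h}\subseteq T_h$, we have $F_z\setminus Y=S_g\setminus Y$. Moreover,
$$F_z\cap T_h\subseteq\overline{S_g\setminus T_h}\setminus(S_g\setminus T_h),$$
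and the right side has dimension less than $d$. By Baire's theorem, $Y$ contains no $d$-dimensional cell inside $F_z$. Hence $R_z\subseteq\overline{X\setminus Y}$.

Put $X'=\bigcup_{z\in\Gamma^{n+N}}L_z\subseteq X$. We have shown that
$$\overline{X\setminus Y}=\overline{\bigcup_{z\in D}R_z}\ \cup\ \overline{X'\setminus Y}.$$
The first set on the right is semialgebraic by Step 2, and the second by induction. ∎

### Proof of (iii) $\Rightarrow$ (i) when $A(\mathbb R)$ is compact

The group $H=\overline{\Gamma_B}$ is a compact Lie group definable in $(\mathbb R,\Gamma)$. It has finitely many components, so it suffices to show that $H^0$ is semialgebraic. We may assume $d=\dim H>0$.

After permuting coordinates, there is an open box $J\times J'$ around the identity, with $J\subseteq\mathbb R^d$, in which $H$ is the graph of a definable analytic map $F:J\to J'$. In particular, some coordinate projection of $\Gamma_B$ is dense in an interval. Hence there is a countable dense definable set $Q\subseteq\mathbb R$.

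Fix a coordinate $F_j$ of $F$. By (iii), the set
$$X=\{(t,y):t\in J,\ y-F_j(t)\in Q\}$$
is a Boolean combination of special sets $X_i$, say with $X_{i,t}=\bigcup_gS_{i,t,g}$. Let $k\subseteq\mathbb R$ be a countable field containing $Q$, the coordinates of all points of $\Gamma$, and the parameters of the $S_i$.

Fix $t\in J$, and let $k_t$ be the countable field of real numbers algebraic over $k(t)$. Outside $k_t$, each $X_{i,t}$ agrees with the open set $O_i=\bigcup_g\operatorname{int}S_{i,t,g}$. The boundaries of the $O_i$ are nowhere dense, so the dense set $X_t$ contains a point $y$ lying on none of them. If $y\notin k_t$, then all nearby points outside $k_t$ belong to $X_t$. This is impossible, as $X_t$ is countable. Hence $y\in k_t$, and so $F_j(t)\in k_t$.

Thus $J$ is covered by the countably many closed sets $\{t:p(t,F_j(t))=0\}$, with $p$ a nonzero polynomial over $k$. One of them has interior, so by analyticity $F_j$ is an algebraic function.

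This holds for every $j$. Polynomial functions on the connected analytic manifold $H^0$ are determined by their restrictions to the graph of $F$. They therefore form a domain of transcendence degree $d$ over $\mathbb R$. So the Zariski closure $B'$ of $H^0$ is an algebraic group of dimension $d$, and $H^0=B'(\mathbb R)^0$ is semialgebraic. ∎

### Proof of Corollary B

(1) Call an abelian variety over $\mathbb Q$ *good* if the closure of its rational points is semialgebraic. A product is good exactly when its factors are. Goodness is invariant under $\mathbb Q$-isogeny, because an isogeny maps one Mordell–Weil group onto a subgroup of finite index in the other.

The rational points of a simple abelian variety are finite or Zariski dense. A Zariski dense semialgebraic subgroup has full dimension, so it contains the real identity component. Conversely, a subgroup containing that component is semialgebraic. So $A$ is good exactly when its simple factors satisfy Mazur's conjecture.

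Condition (i) implies that $A$ is good. Conversely, suppose $A$ is good. The Zariski closure $B'$ of $\Gamma_B$ is defined over $\mathbb Q$, and $\Gamma_B=B'(\mathbb Q)$. The identity component of $B'$ is isogenous to a product of simple factors of $A$, so it is good. This gives (i), and Theorem A applies.

(2) Rank $0$ is trivial. Waldschmidt [Wa] proved Mazur's conjecture in rank at least $d^2-d+1$.

Suppose $A$ is of $\mathrm{GL}_2$-type, so that $\operatorname{End}_{\mathbb Q}(A)\otimes\mathbb Q$ contains a number field $F$ of degree $\dim A$. Then $H_1(A(\mathbb R)^0,\mathbb Q)$ is one-dimensional over $F$. The identity component of the closure of $A(\mathbb Q)$ is a subtorus stable under an order of $F$. Its rational homology is an $F$-subspace, so the subtorus is trivial or all of $A(\mathbb R)^0$. Thus $A$ is good. Elliptic curves and the simple factors of $J_0(N)$ and $J_1(N)$ are of $\mathrm{GL}_2$-type; see [Ri].

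(3) A formula mentions only finitely many curves. By Faltings' theorem, each one with infinitely many rational points is $\mathbb Q$-birational to an elliptic curve. Up to finite sets, the two sets of rational points correspond under a semialgebraic bijection. Apply (2) to the product of these elliptic curves. ∎

## 5. Proof of Theorem C

Embed $E(\mathbb R)\subseteq\mathbb P^2(\mathbb R)$ in $\mathbb R^9$ by the functions $X_iX_j/(X_0^2+X_1^2+X_2^2)$, and use these coordinates for the marking. The group law is semialgebraic, uniformly in $a,b$. Special formulas for this model and for the affine model translate into one another by treating the origin separately.

Run the proof of Section 3, carrying $u=(a,b,\gamma)$ as additional free variables that are never quantified. Tarski's elimination and cell decomposition are algorithmic. A partition as in (FO) exists over $\mathbb R_{\rm alg}$ and can be found by search, since its defining property is first-order in the real field. Lemma 2.3 is used only to verify correctness.

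All remaining steps write down explicit formulas from the following data:

- **(a)** the set $\mathcal B$ and bound $M$ of Lemma 2.1;
- **(b)** definitions of $\overline{\Gamma_B}$ and $\overline{\Gamma_B\cap\ker\pi}$, for Lemmas 3.1 and 3.4;
- **(c)** for Lemma 3.2, the set $I$, the integer $e$, a bound for $[\Delta:e\Delta]$, and a special definition of $\Gamma^N\setminus e\Delta$;
- **(d)** the function $q$ of Proposition 3.5.

We compute these independently of $E$ and $\Gamma$, up to a finite constructible case distinction on $u$.

For a primitive sublattice $L\le\mathbb Z^n$ of rank $l$, let $B_L\cong E^l$ be the corresponding abelian subvariety of $E^n$. Then $\Gamma_{B_L}\cong\Gamma^l$ is Zariski dense in $B_L$. Since $\operatorname{End}_{\mathbb R}(E)=\mathbb Z$, every abelian subvariety of $E^n$ defined over $\mathbb R$ has this form. Computing the degrees of the coordinate projections gives
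$$\deg B_L=3^l\,l!\sum\mu^2,\tag{3}$$
where $\mu$ runs over the maximal minors of a basis matrix of $L$.

**(a)** Let $d\geq1$ bound the degree of $f$, and fix $x$. Write $f(x,\cdot)=\sum\theta_jf_j$, with the $f_j$ defined over $\mathbb R_{\rm alg}$ and the real numbers $\theta_j$ linearly independent over that field. Then $Z_x$ is the zero set of $\sum f_j^2$ in $\Gamma^n$. Clearing denominators gives $Z_x=V\cap\Gamma^n$, where $V\subseteq E^n$ is defined over $\mathbb R_{\rm alg}$ and
$$\deg V\le\delta:=4d\,3^n\,n!.$$
By (DP), $Z_x$ is covered by at most $c(n,\delta,nr)$ translates $g+B\subseteq V$ of abelian subvarieties. We may assume that each is maximal in $V$ and that $g\in\Gamma^n$.

We claim that $\deg B\le\delta^{2^n}$; bounds of this kind go back to Bogomolov [Bo]. Start with an irreducible component $Y\supseteq B$ of $V-g$. Whenever a translate $Y'\neq Y$ of $Y$ contains $B$, replace $Y$ by a component of $Y\cap Y'$ containing $B$. The dimension drops, and by Bézout's theorem the degree is at most squared.

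After at most $n$ steps, every translate of $Y$ containing $B$ equals $Y$. In particular $Y+B=Y$. For $y\in Y$ it follows that $Y-y\supseteq B$, and hence $Y-y=Y$. So $Y$ is a group, and $Y=B$ by maximality. This proves the claim.

The real points of $B$ lie in its intersection with its complex conjugate. That intersection has degree at most $\delta'=\delta^{2^{n+1}}$. So it has at most $\delta'$ components, and its identity component is some $B_L$ of degree at most $\delta'$. We may therefore take
$$M=\delta'\,c(n,\delta,nr),\qquad\mathcal B=\{B_L:\deg B_L\le\delta'\}.$$
By (3), the list of lattices is finite, computable and independent of $E$.

**(b)** The subgroup $2E(\mathbb R)=E(\mathbb R)^0$ is a circle of index at most two. Since $\Gamma$ is infinite,
$$\overline\Gamma=2E(\mathbb R)\cup\bigcup_i\big(\gamma_i+2E(\mathbb R)\big).$$
The groups $\Gamma_{B_L}$ and $\Gamma_{B_L}\cap\ker\pi$ are kernels of integer matrices acting on a power of $\Gamma$. By Smith normal form, a computable integral change of coordinates turns each into a product of copies of $\Gamma$ and torsion groups $\Gamma[k]$. Finally, $\Gamma[k]=\{\gamma_i:k\gamma_i=0\}$, because $\gamma$ is a marking.

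**(c)** Here $\Delta=\Gamma_{B_L}$. The subgroups $\Lambda_i$ produced by Lemma 3.1 have the form $\{z:M_1z\in M_2\Gamma^k\}$, with known integer matrices $M_1,M_2$. By Smith normal form, each is defined by conditions $\ell_j(z)\in d_j\Gamma$, with integer linear forms $\ell_j$ and integers $d_j\geq0$.

If some $\ell_j$ with $d_j=0$ is nonzero on $L$, then $[\Delta:\Delta\cap\Lambda_i]$ is infinite. Otherwise $e\Delta\subseteq\Lambda_i$ for every common multiple $e$ of the nonzero $d_j$. This determines $I$ and $e$.

Identify $\Delta$ with $\Gamma^l$. Consider the $e^{rl}$ points $\sigma$ whose coordinates have the form $\sum k_i\gamma_i$ with $0\le k_i<e$. They represent all classes of $\Delta/e\Delta$, which bounds the index. Each condition $\sigma\in e\Delta$ is special in $u$. Distinguish cases according to which of these conditions hold. In each case,
$$\Gamma^N\setminus e\Delta=(\Gamma^N\setminus B_L)\cup\bigcup_{\sigma\notin e\Delta}(\sigma+e\Delta)$$
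is an explicit special definition. Conjoin the output of Lemma 3.2 with the description of the case, and take the disjunction over all cases.

**(d)** Take $q$ to be the $y$-coordinate, with value $0$ at the origin.

This proves Theorem C. ∎

## 6. Decidability

The arithmetic input is an effective Mordell–Lang statement for cyclic groups. For curves in $E^n$, such results go back to Demjanenko and Manin and were made explicit in [CVV]. Approximating the direction of an integer vector, as below, is an idea from the bounded height theorems of Bombieri–Zannier [Za] and Habegger [Ha]. We give a direct proof of the algorithmic form needed here.

**Proposition 6.1.** *Given $E:y^2=x^3+ax+b$ over a number field $k$, a non-torsion point $P\in E(k)$, and a nonzero $f\in k[T_1,\dots,T_n]$, one can compute finitely many affine hyperplanes of $\mathbb Q^n$ covering*
$$Z(f)=\{\nu\in(\mathbb Z\setminus\{0\})^n:\ f(\mathsf x(\nu_1P),\dots,\mathsf x(\nu_nP))=0\}.$$

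*Proof.* We use induction on $n$. For $n=0$ the set is empty. For $n\geq1$, it suffices by symmetry to cover the solutions with $|\nu_1|=\max_i|\nu_i|$. Let $d\geq1$ bound the degree of $f$ in each variable. Put $D=2^nd$, and choose a positive integer $Q$ with $Q^2\geq4nD$.

*Approximating the direction.* Dirichlet's theorem gives $u\in\mathbb Z^n$ with
$$1\le u_1\le Q^{n-1},\qquad|u_1\nu_i/\nu_1-u_i|\le1/Q\quad(1\le i\le n).$$
Write $\nu=tu+w$ with $t\in\mathbb Z$ and $1\le w_1\le u_1$. Then $w_i=t(u_1\nu_i/\nu_1-u_i)+w_1\nu_i/\nu_1$, so
$$|w_i|\le|t|/Q+u_1.\tag{4}$$
Since $|u_i|\le u_1+1$, the pair $(u,w_1)$ lies in an explicit finite set. Fix this pair. Then $(t,w_2,\dots,w_n)$ are affine coordinates on $\mathbb Q^n$. After discarding $n$ hyperplanes, we may assume they are all nonzero.

*Elimination.* Let
$$\Phi(T,\xi,Y)=(\xi-Y)^2T^2-2\big((\xi+Y)(\xi Y+a)+2b\big)T+(\xi Y-a)^2-4b(\xi+Y).$$
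By the addition law, for generic $Z,W\in E$ the roots of $\Phi(T,\mathsf x(Z),\mathsf x(W))$ are $\mathsf x(Z\pm W)$.

If $u_i\neq0$, write $\mathsf x(u_iZ)=(p_i/q_i)(\mathsf x(Z))$ with $p_i,q_i\in k[X]$, and put
$$\Phi_i(T,X,Y)=q_i(X)^2\,\Phi\big(T,p_i(X)/q_i(X),Y\big).$$
If $u_i=0$, put $\Phi_i=(T-Y)^2$. In both cases $\Phi_i$ is a polynomial of degree $2$ in $T$ and at most $2$ in $Y$, and
$$\Phi_i(T,\mathsf x(Z),\mathsf x(W))=\lambda_i\,\big(T-\mathsf x(u_iZ+W)\big)\big(T-\mathsf x(u_iZ-W)\big)\tag{5}$$
for a nonzero rational function $\lambda_i$ on $E^2$. Since $u_1\neq0$, the function $\lambda_1$ remains nonzero on setting $W=w_1P$.

Set $Y_1=\mathsf x(w_1P)$, and let $Y_2,\dots,Y_n$ be variables. Define
$$f_0=f,\qquad f_i=\operatorname{Res}_{T_i}\big(f_{i-1},\Phi_i(T_i,X,Y_i)\big),\qquad R=f_n\in k[X,Y_2,\dots,Y_n].$$
The polynomial $R$ has three properties.

- **Its degree in each $Y_j$ is at most $D$.** Inductively, $f_i$ has degree at most $2^id$ in each $T_j$ with $j>i$ and each $Y_j$ with $j\le i$. This bound does not depend on $u$.
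- **It is nonzero.** By (5), $R(\mathsf x(Z),\mathsf x(W_2),\dots,\mathsf x(W_n))$ is a product of powers of the $\lambda_i$ and the $2^n$ functions
$$f\big(\mathsf x(u_1Z\pm w_1P),\mathsf x(u_2Z\pm W_2),\dots,\mathsf x(u_nZ\pm W_n)\big).$$
Each of these is the pullback of a nonzero function under a surjective morphism $E^n\to E^n$.
- **It vanishes at $(\mathsf x(tP),\mathsf x(w_2P),\dots,\mathsf x(w_nP))$.** Indeed, $R$ lies in the ideal generated by $f$ and the $\Phi_i$. These all vanish at $T_i=\mathsf x(\nu_iP)$, $X=\mathsf x(tP)$, $Y_i=\mathsf x(w_iP)$. For the $\Phi_i$ this follows from (5), since none of the points involved is the origin.

*Heights.* Apply the induction hypothesis to the leading coefficient of $R$ with respect to $X$. After discarding finitely many further computable hyperplanes, we may assume this coefficient is nonzero at $(\mathsf x(w_iP))_{i\geq2}$.

The height of a root of a nonzero polynomial is at most the projective height of its coefficient vector plus $\log2$. Hence
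$$h(\mathsf x(tP))\le D\sum_{i\ge2}h(\mathsf x(w_iP))+C_1,$$
with $C_1$ computable from $R$. By (H), we can approximate $\kappa$ to any precision, and so compute a positive lower bound for it. Using (H) and (4), we obtain
$$t^2\le D\sum_{i\geq2}w_i^2+C_2\le\frac{2nD}{Q^2}\,t^2+C_3\le\frac{t^2}2+C_3,$$
with computable $C_2,C_3$. The remaining solutions therefore lie on the hyperplanes $t=j$ with $j^2\le2C_3$. ∎

### Proof of Theorem D

When $\mathcal C$ is finite, the assertions follow from Tarski's theorem. Otherwise apply Theorem C. Real algebraic numbers are definable without parameters, so it suffices to decide whether
$$S\cap\Gamma^n\neq\emptyset$$
for a given parameter-free semialgebraic set $S\subseteq E(\mathbb R)^n$.

We proceed by recursion on $n$. The case $n=0$ is Tarski's theorem. For $n\geq1$, replace $S$ by $S\cap\overline\Gamma^{\,n}$ and compute its dimension. If the dimension is $n$, then $S$ has interior in $\overline\Gamma^{\,n}$, and the answer is yes.

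Suppose $\dim S<n$. Call $c+M\Gamma^{n-1}$ a *slice*, where $c\in\Gamma^n$ and $M$ is an $n\times(n-1)$ integer matrix. The set $S$ meets this slice exactly when the semialgebraic set $\{z:c+Mz\in S\}$ meets $\Gamma^{n-1}$. By recursion, it is enough to compute finitely many slices covering $S\cap\Gamma^n$.

(1) Suppose $\Gamma$ has rank one. Choose $P=\gamma_i$ with $r!\,\gamma_i\neq0$. It is non-torsion, since the torsion subgroup has order at most $r$. By searching for relations $k_j\gamma_j=l_jP$ with $k_j>0$, compute a finite set of points $\tau$ representing all cosets of $(\mathbb ZP)^n$ in $\Gamma^n$.

For each $\tau$, the image of $(S-\tau)\cap(E\setminus\{0\})^n$ under $(\mathsf x,\dots,\mathsf x)$ is parameter-free semialgebraic of dimension less than $n$. So we can find a nonzero $f\in\mathbb Z[T_1,\dots,T_n]$ vanishing on it.

The hyperplanes of Proposition 6.1, together with the coordinate hyperplanes, cover all $\nu\in\mathbb Z^n$ with $\tau+(\nu_1P,\dots,\nu_nP)\in S$. The integer points of a rational hyperplane form either the empty set or a computable set $\nu_0+M\mathbb Z^{n-1}$. This gives the required slices.

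(2) The stated problem plainly reduces to the theory. For the converse, fix a marking of $\Gamma=E(\mathbb Q)$ and suppose we have an oracle for the problem. Points with a coordinate at the origin lie in $n$ slices. As above, find a nonzero integer polynomial $f$ in the $\mathsf x$-coordinates that vanishes on the other points of $S$.

By (ML), the zeros of $f$ in $\mathcal C^n$ are covered by finitely many subvarieties $c+B_L$, with $c\in\Gamma^n$ and $\operatorname{rank}L=n-1$. Enumerate all finite lists of such subvarieties. For each list, use the oracle to test whether $f$ has a zero in $\mathcal C^n$ outside their union. This is a finite disjunction of systems of equations and inequations over $\mathbb Q$.

Eventually the answer is no. The sets $(c+B_L)\cap\Gamma^n$ in that list are then the remaining slices we need. ∎
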